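\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{Abhyankar}{Abhyankar's Theorem}
\newtheorem*{deJong}{De Jong's Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Boundary complexes and formal deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any two boundary complexes of an $n$-dimensional variety, over any field, are related by expansions and collapses through complexes of dimension at most $n-1$. This refines Payne's invariance theorem for the simple homotopy type, and we prove that over an algebraically closed field no finer invariant exists. The proof replaces weak factorization by Morse theory on the dual complex of a Galois alteration. It also applies in mixed characteristic, and it needs no resolution of singularities.
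\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a variety of dimension $n$ over a field. A \emph{log compactification} of $X$ consists of a regular proper variety $Y$, a divisor $D\subset Y$ with simple normal crossings, and a proper birational morphism $Y\smallsetminus D\to X$. The dual complex $\Delta(D)$ is then called a \emph{boundary complex} of $X$. Over the complex numbers, Payne proved that its simple homotopy type depends only on $X$ \cite[Theorem~1.1]{Pa}. Here we determine the strongest invariance statement of this kind, and prove it in every characteristic.

Two compact polyhedra $P$ and $Q$ have the same \emph{$m$-deformation type}, written $P\sim_m Q$, if they are joined by a chain of expansions, collapses, and piecewise linear (PL) homeomorphisms in which every polyhedron has dimension at most $m$. Without the bound on dimension, this is simple homotopy equivalence.

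\begin{theorem}\label{main}
Let $X$ be a variety of dimension $n$ over an arbitrary field. Then all boundary complexes of $X$ have the same $(n-1)$-deformation type.
\end{theorem}

\noindent For every $n\geq3$ this invariant is strictly finer than the simple homotopy type, and for $n=4$ it includes the Andrews--Curtis class; see Examples~\ref{core} and~\ref{AC}. The next theorem says that it is the finest possible. A \emph{spine} of a polyhedron is a subpolyhedron onto which it collapses.

\begin{theorem}\label{sharp}
Suppose the ground field is algebraically closed, and consider polyhedra up to PL homeomorphism.
\begin{enumerate}
\item Let $X$ be a variety of dimension $n$ with a projective log compactification $(Y,D)$. Then $P\sim_{n-1}\Delta(D)$ if and only if $P$ is a spine of some boundary complex of $X$.
\item On polyhedra of dimension at most $n-1$, the equivalence relation generated by being boundary complexes of the same smooth $n$-dimensional variety is exactly $\sim_{n-1}$.
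\end{enumerate}
\end{theorem}

We deduce Theorem~\ref{main} from a statement that does not presuppose any resolution of singularities. A \emph{Galois alteration} of an integral scheme $X$ is a proper, surjective, generically finite morphism $Y\to X$ from an integral scheme, invariant under a finite group $G$ acting on $Y$, such that the fixed field $k(Y)^G$ is purely inseparable over $k(X)$. A divisor with simple normal crossings is \emph{$G$-strict} if it is $G$-stable and distinct components in the same orbit are disjoint. A \emph{log alteration} with respect to a closed subset $Z\subsetneq X$ is a Galois alteration such that $Y$ is regular and the preimage $D$ of $Z$ is a $G$-strict divisor with simple normal crossings.

\begin{theorem}\label{general}
Let $X$ be an integral scheme of dimension $n$, separated and of finite type over an excellent ring of dimension at most two, and let $Z\subsetneq X$ be closed. Then the $(n-1)$-deformation type of $\Delta(D)/G$ is the same for all log alterations of $X$ with respect to $Z$.
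\end{theorem}

\noindent Log alterations exist in this setting, by de Jong \cite{dJ}. When $G$ is trivial, the theorem applies to dual complexes of log resolutions, including those in mixed characteristic.

Homotopy invariance of dual complexes in characteristic zero goes back to Danilov \cite{Da} and Stepanov \cite{St}; see also \cite{ABW}. Thuillier proved it over perfect fields \cite{Th}. Payne's proof uses weak factorization, and all of its intermediate complexes have dimension less than $n$, so the complex case of Theorem~\ref{main} can be read off from it. Theorem~\ref{sharp} appears to be new over the complex numbers as well. The strongest earlier refinements are the collapsing theorems of de Fernex, Koll\'ar, and Xu \cite{dFKX}, extended by Koll\'ar \cite{Ko} and Burke \cite{Bu}. These rely on the minimal model program in characteristic zero. For regular schemes of dimension at most four we obtain such collapses in all characteristics; see Theorem~\ref{morphism}.

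The proof runs as follows. A relatively ample divisor defines a height function on the dual complex of an alteration, and the dual complex of the base is its lowest part. At every other vertex, Abhyankar's ruling of the corresponding divisor shows that the descending link is contractible and has enough free faces. These two properties allow the vertex to be removed without exceeding dimension $n-1$.

\begin{remark}
Several ideas are borrowed. Quotients of skeleta of Galois alterations were used by Berkovich \cite{Be99}, and the flow in Section~\ref{links} is his contraction of the line \cite{Be90}. Ample divisors with general coefficients on the exceptional locus play a similar role in \cite{Ko}. Descending links come from Bestvina and Brady \cite{BB}. Section~\ref{deformations} is a PL version of a special case of Wall's argument in \cite{Wa}.
\end{remark}

\subsection{Notation}
Varieties are integral, schemes are separated and Noetherian, polyhedra are compact, and embeddings are PL. A morphism is projective if it is proper and has a relatively ample line bundle. We write $I=[0,1]$, and $CA$ and $\Sigma A$ for the cone and suspension of $A$. From Section~\ref{heights} on, $m=n-1$.

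\section{Dual complexes and monomial valuations}\label{valuations}

A \emph{pair} $(Y,D)$ is an integral regular scheme, with function field $K$, together with a reduced divisor with simple normal crossings. Its \emph{strata} are the irreducible components of intersections of components of $D$. A stratum of codimension $l$ gives a simplex of $\Delta(D)$ of dimension $l-1$. If $D$ is $G$-strict, then distinct translates of a stratum are disjoint and the stabilizer of a simplex fixes it pointwise, so $\Delta(D)/G$ is again a regular $\Delta$-complex.

Let $\Val(K)$ be the space of real valuations of $K$, including the trivial one, with the topology of pointwise convergence. If $u$ has a center on $Y$ and $T$ is a $\Q$-divisor, then $u(T)$ is the value of $u$ on a local equation for $T$ at the center.

Let $\eta$ be the generic point of a stratum, with local equations $x_1,\ldots,x_l$ for the components of $D$ through $\eta$. For $\alpha\in\R^l_{\geq0}$ there is a \emph{monomial valuation} $v_\alpha$, the smallest valuation that is nonnegative on $\mathcal O_{Y,\eta}$ and has $v_\alpha(x_i)=\alpha_i$. These valuations form a subspace $\Sk(D)\subset\Val(K)$, which is the infinite cone over $\Delta(D)$. We use the following standard facts; see \cite{BFJ} and, for arbitrary characteristic, \cite[\S\S2.4, 3.1]{MN}.
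\begin{enumerate}
\item[(V1)] For nonzero $f\in\mathcal O_{Y,\eta}$ there are finitely many monomials $\mu_i$ in the $x_j$ with $v_\alpha(f)=\min_i v_\alpha(\mu_i)$ for all $\alpha$. If all weights are positive, the associated graded ring of $v_\alpha$ is the polynomial ring over $\kappa(\eta)$ in the initial forms of the $x_j$.
\item[(V2)] If $u$ has center $z\in Y$, let $r(u)$ be the monomial valuation that agrees with $u$ on the equations of the components of $D$ through $z$. Then $r(u)\leq u$ on $\mathcal O_{Y,z}$. The map $r$ is a continuous retraction onto $\Sk(D)$ from the space of valuations with a center on $Y$.
\item[(V3)] Blowing up a stratum, and replacing $D$ by its preimage, leaves $\Sk(D)$ unchanged as a set and performs a star subdivision on it.
\end{enumerate}
Suitable sequences of these blowups produce the barycentric subdivision, or make finitely many given rational piecewise linear functions linear on each cone \cite[\S2]{DP}. If $D$ is $G$-strict, this can be done equivariantly, preserving strictness, by subdividing $\Sk(D)/G$ and blowing up orbits of strata.

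Finally, let a finite group $N$ act on a finite extension $K'$ of $K$, with $(K')^N$ purely inseparable over $K$.
\begin{enumerate}
\item[(V4)] The restriction map $\Val(K')\to\Val(K)$ is a closed surjection whose fibers are the $N$-orbits. If $F'/F$ is the residue extension of a valuation $v$ of $K'$, with stabilizer $N_v$, then $(F')^{N_v}$ is purely inseparable over $F$.
\end{enumerate}
See \cite[V.2, VI.8]{Bo}. Closedness follows from Tychonoff's theorem, since the value of an element of $K'$ is bounded in terms of the values of the coefficients of its minimal polynomial.

\section{Basics of formal deformations}\label{deformations}

An \emph{elementary expansion} of $P$ is a polyhedron $P\cup(B\times I)$, where $B\times 0$ is identified with a PL ball $B\subset P$. If $Q$ is obtained from $P$ by finitely many of these, we call $Q$ an \emph{expansion} of $P$ and write $Q\searrow P$. Equivalently, some triangulation of $Q$ collapses simplicially onto $P$. A collapse onto $P$ is unaffected by gluing other polyhedra to $P$.

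We recall three standard collapses \cite[Chapter~3]{Ze}. A cone collapses to its apex. If $A\searrow A'$ then $CA\searrow A\cup CA'$. A subpolyhedron of $P\times\R_{\geq0}$ that contains $P\times0$, and is stable under lowering the last coordinate, collapses onto $P\times0$.

In this section, $P$ and all expansions have dimension at most $m$.

\begin{lemma}\label{embed}
Let $A\subset B$ be polyhedra with $\dim B\leq m-1$, and let $f:B\to P$ be a map that is an embedding on $A$. Then, in some expansion of $P$, the map $f$ is homotopic relative to $A$ to an embedding that takes $B\smallsetminus A$ outside $P$.
\end{lemma}

\begin{proof}
Place $P$ in a Euclidean space. After a homotopy relative to $A$, we may assume that $f$ is linear on the simplices of a triangulation in which $A$ is a full subcomplex. Let $g_1,\ldots,g_l$ be the barycentric coordinates of the vertices $b_1,\ldots,b_l$ outside $A$. A point of $B$ has the form $b=\lambda a+\sum g_i(b)b_i$ with $a\in A$, and $f(b)=\lambda f(a)+\sum g_i(b)f(b_i)$. Hence $(f,g_1,\ldots,g_l)$ is injective. Put $P_0=P$ and
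\[
P_i=(P_{i-1}\times0)\cup\{(f(b),g_1(b),\ldots,g_{i-1}(b),t): b\in B,\ 0\leq t\leq g_i(b)\}.
\]
Then $\dim P_i\leq m$ and $P_i\searrow P_{i-1}$. Lowering the coordinates one at a time gives the homotopy in $P_l$.
\end{proof}

Suppose $\dim A\leq m-2$ and $f:A\to P$ is any map. Choose an expansion $P'$ of $P$ and an embedding $A\to P'$ homotopic to $f$. We write $P\cup_fCA$ for the polyhedron $P'\cup CA$.

\begin{lemma}\label{slide}
The $m$-deformation type of $P\cup_fCA$ depends only on $P$ and the homotopy class of $f$. If $P\sim_mQ$ by a chain inducing the homotopy equivalence $h$, then $P\cup_fCA\sim_mQ\cup_{hf}CA$, compatibly with $h$.
\end{lemma}

\begin{proof}
Two expansions of $P$ have a common expansion, namely their union along $P$. So we must compare two homotopic embeddings in a single polyhedron. Comparing each with a third one given by Lemma~\ref{embed}, we may assume that their images are disjoint. By Lemma~\ref{embed} again, they extend to an embedding of $A\times I$ in an expansion $P'$. Now $P'\cup C(A\times I)$ has dimension at most $m$, and it collapses onto both $P'\cup C(A\times0)$ and $P'\cup C(A\times1)$.

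For the second assertion it is enough to treat a collapse $P\searrow Q$. In that case every expansion of $P$ is an expansion of $Q$.
\end{proof}

\begin{proposition}\label{cone}
Let $\Lambda\subset P$ be a contractible subpolyhedron of dimension at most $m-1$. Suppose that $\Lambda$ is a point or has a spine of dimension at most $m-2$. Then $P\cup C\Lambda\sim_mP$. If $m\leq3$, then $P\cup C\Lambda\searrow P$.
\end{proposition}

\begin{proof}
We may replace $\Lambda$ by its spine. If this has dimension at most one then it is a tree, so it collapses to a point and $C\Lambda\searrow\Lambda$. This covers $m\leq3$. Assume now that $2\leq\dim\Lambda\leq m-2$.

We first show that $\Sigma\Lambda$ has the $m$-deformation type of a point. Triangulate $\Lambda$. We claim that, for $1\leq j\leq\dim\Lambda$, the suspension of the $j$-skeleton $\Lambda^{(j)}$ has the $m$-deformation type of a wedge of $(j+1)$-spheres. For $j=1$ it is obtained by attaching $2$-cells to the suspension of a maximal tree, which is collapsible, so the claim follows from Lemma~\ref{slide}.

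For $j\geq2$, the same lemma and induction deform $\Sigma\Lambda^{(j)}$ to a wedge $W$ of $j$-spheres with $(j+1)$-cells attached. The attaching classes generate $\pi_j(W)=H_j(W;\Z)$, because $H_{j-1}(\Lambda;\Z)=0$. We may reorder these classes and change their signs. We may also add one to another, since this is a homotopy of the second attaching map once the first cell is attached. By the Euclidean algorithm we reach the standard basis followed by zeros. The result is a wedge of balls and $(j+1)$-spheres, which proves the claim. For $j=\dim\Lambda$ no spheres occur, because $\Sigma\Lambda$ is contractible.

Now expand $P$ by attaching an arc, and then a cone over $\Lambda$ with its apex at the free end of the arc. The inclusion of $\Lambda$ in $P$ is null homotopic, so for a suitable choice of arc it is homotopic to the embedding as the base of this cone. By Lemma~\ref{slide}, $P\cup C\Lambda$ has the $m$-deformation type of $P\sqcup\Sigma\Lambda$ with a $1$-cell joining the two parts. By the same lemma we may replace $\Sigma\Lambda$ with a point, and the result collapses onto $P$.
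\end{proof}

\section{Heights from ample divisors}\label{heights}

Throughout this section and the next, a finite group $G$ acts on pairs $(Y',D')$ and $(Y,D)$ of dimension at most $n$, and both divisors are $G$-strict. We fix an equivariant, projective, generically finite surjection
\[
\pi:Y'\to Y,\qquad D'=\pi^{-1}(D)_{\mathrm{red}},
\]
and assume that $(K')^G$ is purely inseparable over $K^G$, where $K'$ and $K$ are the function fields.

Let $N$ be the kernel of the action on $Y$. By Galois theory $(K')^N$ is the compositum of $K$ and $(K')^G$, so it is purely inseparable over $K$ and (V4) applies. In particular, a valuation of $K$ with a center on $Y$ has a well defined value on each $N$-invariant divisor on $Y'$. Normalizing by $v(\pi^*D)=1$, we regard
\[
\Gamma=\Delta(D')/N
\]
and $\Delta(D)$ as subspaces of $\Val(K)$. Let $r$ and $r'$ be the retractions for the two pairs. Equations for the components of $D$ pull back to monomials times units. Hence $r\circ r'=r$, and $r$ is linear on each simplex of $\Gamma$.

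Say that a $\Q$-divisor $T$ on $Y'$ is \emph{generated on $Y$} if, for each $z\in Y$ and all sufficiently divisible $q>0$, the sheaf $\mathcal O(-qT)$ is generated over $\Spec\mathcal O_{Y,z}$ by finitely many elements $f_j\in\mathcal O_{Y,z}$. In that case $q\,u(T)=\min_ju(f_j)$ for every valuation $u$ that is nonnegative on $\mathcal O_{Y,z}$.

\begin{lemma}\label{generated}
If $T$ is effective and $N$-invariant, and $-T$ is $\pi$-ample, then $T$ is generated on $Y$.
\end{lemma}

\begin{proof}
Over $\Spec\mathcal O_{Y,z}$, some $\mathcal O(-lT)$ is generated by finitely many regular functions $f$. The $i$th elementary symmetric function $e_i(f)$ of the $N$-translates of $f$ is an invariant section of $\mathcal O(-ilT)$. Since $f$ satisfies the monic equation with coefficients $\pm e_i(f)$, some $e_i(f)$ is a generator at each point where $f$ is. A power of $e_i(f)$ lies in $K$ and is integral over $\mathcal O_{Y,z}$, so it lies in $\mathcal O_{Y,z}$. Suitable further powers have a common degree $q$.
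\end{proof}

Choose a $G$-invariant $\pi$-ample divisor, and subtract it from the pullback of a sufficiently large $G$-invariant effective divisor on $Y$. This gives an effective $G$-invariant divisor $E$ such that $-E$ is $\pi$-ample. For $v\in\Gamma$, put
\[
\psi(v)=v(E)-r(v)(E).
\]

\begin{proposition}\label{bottom}
The complex $\Delta(D)$ is contained in $\Gamma$. The function $\psi$ is nonnegative, and its zero set is exactly $\Delta(D)$.
\end{proposition}

\begin{proof}
Let $w\in\Delta(D)$ have center $z$. Extend it to a valuation $w'$ of $K'$, and put $v=r'(w')$. Then $r(v)=w$, so (V2) gives $w\leq v\leq w'$ on $\mathcal O_{Y,z}$. Thus $v|_K=w$, and $w$ lies in $\Gamma$. Clearly $\psi(w)=0$.

Now let $v\in\Delta(D')$ have center $\eta$, and put $z=\pi(\eta)$ and $w=r(v)$. Since $w\leq v$ on $\mathcal O_{Y,z}$, Lemma~\ref{generated} gives $\psi(v)\geq0$. Suppose that $\psi(v)=0$. For any effective $N$-invariant divisor $T$, the lemma also applies to $lE+T$ with $l$ large. Therefore
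\begin{equation}\label{all divisors}
w(T)\leq v(T).
\end{equation}

Let $w'$ extend $w$, with center $\xi$. We claim that $\xi$ specializes to a point of the orbit $N\eta$. These finitely many points lie in an affine open subset of $Y'$, because $\pi$ is projective and $\pi(\xi)$ specializes to $z$. If the claim failed, prime avoidance would give a prime divisor through $\xi$ that misses $N\eta$. The sum of its translates would contradict (\ref{all divisors}). So, after translating $w'$, we may assume that $\xi$ specializes to $\eta$.

Write $\pi^*D=\sum a_iT_i$, where the $T_i$ are the sums of the $N$-orbits of components of $D'$ and all $a_i$ are positive. Both $v$ and $w$ have value one on $\pi^*D$, so (\ref{all divisors}) forces $w(T_i)=v(T_i)$ for all $i$. By strictness, each $T_i$ has at most one component through $\eta$. Hence $\xi=\eta$ and $r'(w')=v$. By (V2) we get $v\leq w$ on $\mathcal O_{Y,z}$, so $v|_K=w$.
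\end{proof}

We now perturb $\psi$ to a Morse function. The blowups in the next lemma only subdivide $\Gamma$, and we keep the same notation after making them.

\begin{lemma}\label{height}
After blowing up $G$-orbits of strata of $D'$, there are $G$-invariant $\Q$-divisors $E_1$ and $M$ on $Y'$ with the following properties.
\begin{enumerate}
\item The complexes $\Gamma$ and $\Gamma/G$ are simplicial, and $\Delta(D)$ is the support of a full subcomplex $\Gamma_0\subset\Gamma$ that subdivides it linearly.
\item The divisor $E_1$ is effective and $-E_1$ is $\pi$-ample. Every component of $D'$ appears in $E_1$, and no other component of $E_1$ contains a stratum of $D'$.
\item The divisor $M$ is supported on $D'$, and is generated on $Y$ by monomials in local equations for the components of $D$.
\item The \emph{height} $\theta(v)=v(E_1-M)$ takes distinct positive values on distinct $G$-orbits of vertices, and the vertices of $\Gamma_0$ are lower than all others.
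\end{enumerate}
\end{lemma}

\begin{proof}
By (V1) and Lemma~\ref{generated}, the functions $v(E)$ and $r(v)(E)$ are rational piecewise linear on $\Sk(D')$. Subdivide equivariantly until both are linear on each cone, then subdivide barycentrically, and replace $E$ by its pullback. It is still generated on $Y$. The function $\psi$ is now nonnegative and linear on simplices, so its zero set is a full subcomplex. Since $r$ is linear on simplices, this proves (1).

The part of $E$ not supported on $D'$ defines a function on $\Sk(D')$ that is linear on cones and zero on rays. So this function vanishes, and that part of $E$ contains no stratum.

Let $M$ be the $\Q$-divisor supported on $D'$ with $v(M)=r(v)(E)$ on $\Sk(D')$. Since $r\circ r'=r$, this equality holds for all valuations with a center on $Y'$. By (V1), for each $z\in Y$ there are monomials $\mu_i$ such that $q\,u(M)=\min_iu(\mu_i)$ whenever $u$ is nonnegative on $\mathcal O_{Y,z}$. Every point of $Y'$ is the center of a valuation, so the $\mu_i$ generate $\mathcal O(-qM)$. This proves (3).

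There is an effective $G$-invariant divisor $T$ supported on $D'$ such that $-T$ is ample for the composition of the blowups. Then $-E-\epsilon T$ is $\pi$-ample for small rational $\epsilon>0$. Let $E_1$ be the sum of $E+\epsilon T$ and a much smaller, general, $G$-invariant $\Q$-divisor with support $D'$ and positive coefficients. Then (2) holds, and so does (4), because $\theta$ is close to $\psi$.
\end{proof}

\section{Descending links from rulings}\label{links}

Let $R$ be a regular local ring with residue field $\kappa$. A \emph{prime divisor} of $R$ is a discrete valuation of its fraction field, centered at the maximal ideal, whose residue field has transcendence degree $\dim R-1$ over $\kappa$.

\begin{Abhyankar}[\cite{Ab}, Proposition~3]
Let $v$ be a prime divisor of $R_0=R$, and let $R_{i+1}$ be the local ring at the center of $v$ on the blowup of the closed point of $\Spec R_i$. Then some $R_h$ is the valuation ring of $v$.
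\end{Abhyankar}

\noindent Abhyankar deduced that exceptional prime divisors are ruled. We need a version of his argument that keeps track of a boundary.

\begin{lemma}\label{ruling}
Let $x=x_1\cdots x_l$, where $l\geq1$ and the $x_i$ are part of a regular system of parameters of $R$. Let $v$ be a prime divisor of $R$ that is not monomial in the $x_i$. Then its residue field has the form $F=F_0(y)$, where $\kappa\subset F_0$, the element $y$ is transcendental over $F_0$, and every element of $R[1/x]$ of value zero has residue in $F_0[y]$.
\end{lemma}

\begin{proof}
On each $\Spec R_i$, the zero set of $x$ has simple normal crossings. Call $R_i$ a \emph{corner} if the prime factors of $x$ generate its maximal ideal. The ring $R_h$ is a corner. If all $R_i$ were corners, descending induction and (V3) would show that $v$ is monomial in the $x_i$. So there is a last ring $R_j$ that is not a corner.

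Complete the prime factors $s_1,\ldots,s_a$ of $x$ in $R_j$ to a regular system of parameters by adjoining $t_1,\ldots,t_b$. Here $a,b\geq1$. For $i>j$, the zero set of $xt_1\cdots t_b$ in $\Spec R_i$ has simple normal crossings and contains that of $x$, which already has $\dim R_i$ components. Thus $R_j,\ldots,R_h$ are all corners for this larger divisor, and $v$ is monomial in $s_1,\ldots,s_a,t_1,\ldots,t_b$.

By (V1), $F$ is the fraction field of the group algebra $\kappa_j[L]$, where $\kappa_j$ is the residue field of $R_j$ and $L$ is the lattice of Laurent monomials of value zero. The exponent of $t_1$ gives a homomorphism $L\to\Z$. It is nonzero, because $v(s_1)$ and $v(t_1)$ are commensurable. Let $L_0$ be its kernel, put $F_0=\kappa_j(L_0)$, and let $y\in L$ map to the positive generator of its image. The residue of an element of $R_j[1/x]$ of value zero is a combination of monomials in which $t_1$ has nonnegative exponent, so it lies in $F_0[y]$.
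\end{proof}

Return to the situation of Lemma~\ref{height}. Fix a vertex $v$ of $\Gamma$ outside $\Gamma_0$, of height $c$, and a component $S$ of $D'$ that represents it. The \emph{descending link} $\Lambda$ is the subcomplex of the link of $v$ spanned by the vertices of height less than $c$. Its dimension is at most $m-1$. If $B$ is the divisor cut out on $S$ by the lower components of $D'$, and $N_S$ is the stabilizer of $S$, then $\Lambda=\Delta(B)/N_S$.

Let $Z=\pi(S)$, with generic point $z$, and let $R=\mathcal O_{Y,z}$. By the dimension formula, $v$ is a prime divisor of $R$. It is not monomial for $D$, so Lemma~\ref{ruling} writes its residue field as $F=F_0(y)$, with $k(Z)\subset F_0$. By (V4), the valuations of $F$ are the $N_S$-orbits of valuations of $k(S)$. Let $\cV\subset\Val(F)$ consist of those with a center on $S$. Since $S$ is proper over $Z$, these are the valuations whose restriction to $k(Z)$ has a center on $Z$. The space $\cV$ contains the cone $\Sk(B)/N_S$ over $\Lambda$.

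Consider the $\Q$-divisor
\[
A=c\,\pi^*D+M-E_1.
\]
Its coefficient along a component of $D'$ of height $c'$ has the sign of $c-c'$, and its other coefficients are at most zero. In particular $A$ restricts to $S$, and for $u\in\cV$ we write $u(A)$ for $u(A|_S)$. If $u(A)>0$, then $u$ is centered in $B$. By Lemma~\ref{height}(2), the function $u(A)$ is linear on each cone of $\Sk(B)$ and positive away from the origin.

\begin{lemma}\label{monotone}
Suppose $u,u'\in\cV$ agree on $F_0$, and $u'\leq u$ on $F_0[y]$. Then $u'(A)\geq u(A)$. The same holds with $A\pm\epsilon T$ in place of $A$, where $T$ is the sum of an $N$-orbit of components of $D'$ not containing $S$, and $\epsilon>0$ is small and rational. Moreover, the valuation $u_\infty=-\deg_y$ lies in $\cV$, and $u_\infty(A)>0$.
\end{lemma}

\begin{proof}
Both $u$ and $u'$ have the same center $z'$ on $Z$. Over $\Spec\mathcal O_{Y,z'}$, choose monomials $\mu_i$ generating $\mathcal O(-q(c\pi^*D+M))$ and elements $f_j\in\mathcal O_{Y,z'}$ generating $\mathcal O(-qE_1)$. The two lists have the same minimal order along $S$, attained by $\mu_1$, say. Let $\bar\mu_i$ and $\bar f_j$ be the residues of $\mu_i/\mu_1$ and $f_j/\mu_1$. Then
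\begin{equation}\label{formula}
q\,u(A)=\min_iu(\bar\mu_i)-\min_ju(\bar f_j),
\end{equation}
and likewise for $u'$, where zero residues are omitted. By Lemma~\ref{ruling} all of these residues lie in $F_0[y]$. So do the inverses of the nonzero $\bar\mu_i$, and hence the $\bar\mu_i$ lie in $F_0$. The inequality now follows from (\ref{formula}). The same proof works for $A\pm\epsilon T$, because Lemma~\ref{generated} applies to $E_1\mp\epsilon T$.

The valuation $u_\infty$ is trivial on $F_0$, so it lies in $\cV$, and (\ref{formula}) with $z'=z$ gives $q\,u_\infty(A)=\max_j\deg\bar f_j$. The $f_j$ generate an ample line bundle on the generic fiber of $S\to Z$, so they define a finite morphism from that fiber to a projective space. Thus $k(S)$ is algebraic over the field generated by $k(Z)$ and the $\bar f_j$. It follows that some $\bar f_j$ is not in $F_0$.
\end{proof}

\begin{proposition}\label{contractible}
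The descending link $\Lambda$ is contractible.
\end{proposition}

\begin{proof}
Let $\cU=\{u\in\cV:u(A)>0\}$. This space contains $\Lambda$, and all of its points are centered in $B$. By (V2) and (V4), the retraction for the pair $(S,B)$, followed by normalization, is a continuous retraction of $\cU$ onto $\Lambda$. So it is enough to contract $\cU$.

For $f\in F_0[y]$, write $f(y+t)=\sum_if^{[i]}(y)\,t^i$. For $u\in\cU$ and $s\in\R$, put
\[
u_s(f)=\min_i\big(u(f^{[i]})+is\big).
\]
This is the pullback along $y\mapsto y+t$ of a Gauss valuation on $F(t)$, so it defines a valuation of $F$. It agrees with $u$ on $F_0$, and $u_s\leq u$ on $F_0[y]$. Hence $u_s\in\cU$, by Lemma~\ref{monotone}. The formula shows that
\[
(u,s)\longmapsto u_s/\max(1,-s)
\]
extends continuously to $\cU\times[-\infty,\infty]$, with value $u$ at $s=\infty$ and value $u_\infty$ at $s=-\infty$. Since $u_\infty$ is in $\cU$, this is the required contraction.
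\end{proof}

The next proof uses one property of trees. Fix a valuation $w$ of $F_0$, and order its extensions to $F$ by their values on $F_0[y]$. They lie in the Berkovich line over the completion of $F_0$, which is uniquely arcwise connected \cite[\S4.2]{Be90}. For a given extension $u^*$, the set $\{u:u\not\geq u^*\}$ is path connected, because the paths $s\mapsto u_s$ stay in it and any two of them meet. So if two arcs of extensions start at $u^*$ and are otherwise disjoint, then one of them lies in $\{u:u\geq u^*\}$.

\begin{proposition}\label{free}
Suppose $m\geq2$. Then every nonempty collection of $(m-1)$-simplices of $\Lambda$ has an $(m-2)$-dimensional face that lies in exactly one of its members.
\end{proposition}

\begin{proof}
For any $u\in\cV$, with center $z'$ on $Z$, Abhyankar's inequalities \cite{Ab} bound the rational rank of $u|_{F_0}$ by
\begin{equation}\label{rank}
\dim\mathcal O_{Z,z'}+\operatorname{trdeg}(F_0/k(Z))=\dim\mathcal O_{Z,z'}+\dim R-2\leq m-1.
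\end{equation}

Suppose the proposition fails for some collection, and let $\Phi\subset\cV$ be the union of the corresponding $m$-dimensional cones. Choose a point of $\Phi$ with $m$ rationally independent coordinates, and let $w$ be its restriction to $F_0$. Since $F=F_0(y)$, there are $g_1,\ldots,g_{m-1}\in F_0$ whose values under $w$ are rationally independent. The function $u(A)$ is proper and nonnegative on $\Phi$. So it attains a minimum, at some point $u^*$, on the closed subset
\[
\Phi_w=\{u\in\Phi:u|_{F_0}=w\}.
\]

Subdivide $\Phi$ into rational cones on which $g(u)=(u(g_1),\ldots,u(g_{m-1}))$ is linear. Every cone of dimension $m-1$ still lies in at least two cones of dimension $m$. The coordinates of $g(u^*)$ are rationally independent, so $g$ has rank $m-1$ on every rational cone that contains $u^*$. There are thus two cases. If $u^*$ is interior to an $m$-dimensional cone, the fiber of $g$ through $u^*$ contains two opposite segments starting at $u^*$. Otherwise $u^*$ is interior to an $(m-1)$-dimensional cone on which $g$ is injective, and the fiber enters each adjacent $m$-dimensional cone in a segment. In both cases we have two segments that start at $u^*$, are otherwise disjoint, and have $g$ constant.

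These segments lie in $\Phi_w$. Indeed, let $h\in F_0$ be nonzero, and subdivide further so that $u(h)$ is linear on cones. On each $m$-dimensional cone it is a linear combination of the $u(g_i)$, since otherwise a point with rationally independent coordinates would violate (\ref{rank}). So $u(h)$ is constant along both segments.

By the property of trees above, one of the segments contains a point $u\neq u^*$ with $u\geq u^*$ on $F_0[y]$. Lemma~\ref{monotone} gives $u(A)\leq u^*(A)$, and equality holds by the choice of $u^*$. Applying the lemma to $A\pm\epsilon T$, we find that $u(T)=u^*(T)$ for every orbit sum $T$ not containing $S$. These functions include the coordinates on a cone that contains both $u$ and $u^*$. Hence $u=u^*$, a contradiction.
\end{proof}

\section{Deformations from Galois alterations}

We first treat a single morphism. No hypothesis on a base ring is needed here.

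\begin{theorem}\label{morphism}
Let $\pi:(Y',D')\to(Y,D)$ be as in Section~\ref{heights}. Then
\[
\Delta(D')/G\ \sim_{n-1}\ \Delta(D)/G.
\]
If $n\leq4$, then $\Delta(D)/G$ is PL homeomorphic to a spine of $\Delta(D')/G$.
\end{theorem}

\begin{proof}
Subdivide as in Lemma~\ref{height}. Then $\Gamma/G$ is built from $\Gamma_0/G$ by adding the remaining vertices in order of increasing height. Each step attaches the cone over a descending link in $\Gamma/G$. This link is $\Lambda/G_v$, where $\Lambda$ is the descending link of a vertex $v\in\Gamma$ and $G_v$ is the stabilizer. We check the hypotheses of Proposition~\ref{cone}.

By Proposition~\ref{contractible}, $\Lambda$ is contractible. The quotient of a finite acyclic complex by a finite group is acyclic, by Floyd's theorem \cite[Chapter~III]{Br}. The fundamental group of $\Lambda/G_v$ is the quotient of $G_v$ by the subgroup generated by elements with fixed points \cite{Ar}, and every element has a fixed point by the Lefschetz theorem. So $\Lambda/G_v$ is contractible. In particular, such vertices occur only if $m\geq1$, and for $m=1$ the link is a point.

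Suppose $m\geq2$. Proposition~\ref{free} also holds for $\Lambda/G_v$, since the preimage of a counterexample would be a counterexample in $\Lambda$. We can therefore collapse away the $(m-1)$-simplices of $\Lambda/G_v$ one at a time, leaving a spine of dimension at most $m-2$. The theorem now follows from Proposition~\ref{cone}.
\end{proof}

To compare two choices, we dominate both by a third.

\begin{deJong}[\cite{dJ}, Theorem~5.13 and Corollary~5.15; see also \cite{CD}, \S4.1]
Let $X$ be as in Theorem~\ref{general}, let $W\to X$ be a Galois alteration with group $H$, and let $V\subsetneq W$ be closed and $H$-stable. Then there are a projective Galois alteration $Y'\to X$ with group $G$, a surjection $G\to H$, and an equivariant $X$-morphism $Y'\to W$, such that $Y'$ is regular and the preimage of $V$ is contained in a $G$-strict divisor with simple normal crossings.
\end{deJong}

\noindent If $V$ is the support of an effective Cartier divisor, then its preimage is itself such a divisor. Taking $W$ to be the blowup of $X$ along $Z$ shows that log alterations exist.

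\begin{proof}[Proof of Theorem~\ref{general}]
Let $(Y_i,D_i,G_i)$, for $i=1,2$, be log alterations. We may assume that the actions are faithful. Each function field $K_i$ is then normal over $k(X)$, with automorphism group $G_i$. Their compositum $K_3$ in an algebraic closure is normal too, and $H=\Aut(K_3/k(X))$ surjects onto both $G_i$.

Let $W$ be the reduced closure of the image of $\Spec K_3$ in $Y_1\times_XY_2$. It is a Galois alteration of $X$ with group $H$. Apply de Jong's Theorem to $W$ and the preimage of $Z$. We obtain a log alteration $(Y',D',G)$ with equivariant morphisms to $Y_1$ and $Y_2$. These are projective, because $Y'$ is projective over $X$. By Theorem~\ref{morphism},
\[
\Delta(D_1)/G_1\ \sim_{n-1}\ \Delta(D')/G\ \sim_{n-1}\ \Delta(D_2)/G_2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $(Y_1,D_1)$ and $(Y_2,D_2)$ be log compactifications, and put $U_i=Y_i\smallsetminus D_i$. Let $W\subset Y_1\times Y_2$ be the closure of the graph of the induced birational map. The open subset $W\cap(U_1\times U_2)$ is closed in $U_1\times_XU_2$, so it is proper over each $U_i$. It is therefore the full preimage of each $U_i$ in $W$. Thus $D_1$ and $D_2$ have the same preimage $Z\subset W$.

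A log alteration of $W$ with respect to $Z$ is a log alteration of each $Y_i$ with respect to $D_i$. So is the identity of $Y_i$, and the result follows from Theorem~\ref{general}.
\end{proof}

\begin{remark}
The same argument with the graph has two further consequences. First, every variety $X$ has a canonical $(n-1)$-deformation type at infinity, whether or not it has a log compactification. It is computed by any log alteration of any compactification $\overline X$ with respect to $\overline X\smallsetminus X$. Second, fix a proper variety of dimension $d$ over the fraction field of an excellent discrete valuation ring. The dual complexes of its proper regular models with simple normal crossing special fiber all have the same $d$-deformation type.
\end{remark}

\section{Spines of boundary complexes}

In this section the ground field is algebraically closed. We realize expansions by blowups.

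\begin{lemma}\label{expand}
Let $(Y,D)$ be a projective log compactification of $X$, and let $Q$ be an elementary expansion of $\Delta(D)$ of dimension at most $m$. Then $Q$ is PL homeomorphic to a spine of the boundary complex of a log compactification obtained from $Y$ by blowing up smooth centers in the boundary.
\end{lemma}

\begin{proof}
Write $Q=\Delta(D)\cup(B\times I)$, with $\dim B\leq m-1$. Any subpolyhedron of a simplicial complex is a subcomplex of some iterated derived subdivision \cite[Chapter~1]{Ze}, and a derived subdivision is isomorphic to the barycentric one. After blowing up strata, we may therefore assume that $\Delta(D)$ is simplicial and that $B$ is a subcomplex.

Let $H\subset Y$ be a general very ample divisor. By Bertini's theorem, $D+H$ has simple normal crossings, and $H$ meets each stratum of dimension at least two in an irreducible variety. It also meets each stratum of dimension one. So under the natural map $\Delta(D|_H)\to\Delta(D)$, every simplex of dimension less than $m-1$ has exactly one lift, and every simplex of dimension $m-1$ has at least one. In particular, $B$ lifts to a subcomplex of $\Delta(D|_H)$.

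For each component of $D$ in turn, blow up the intersection of its strict transform with that of $H$. This subdivides the edges at the apex of the cone over $\Delta(D|_H)$ in $\Delta(D+H)$, and cuts the cone into a triangulated prism and a smaller cone. The new boundary consists of all components except the strict transform of $H$. Its dual complex is therefore the mapping cylinder
\[
\Delta(D)\cup\big(\Delta(D|_H)\times I\big).
\]
Collapsing the prisms over the simplices outside the lift of $B$, in order of decreasing dimension, leaves $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
In each part, one direction follows from Theorem~\ref{main}.

For (1), consider the spines of boundary complexes of projective log compactifications of $X$. This class contains $\Delta(D)$ and is closed under collapses. Suppose such a boundary complex $\Delta$ collapses onto $P$, and let $P\cup(B\times I)$ be an elementary expansion of dimension at most $m$. It is a spine of $\Delta\cup(B\times I)$, which belongs to the class by Lemma~\ref{expand}. So the class contains every polyhedron with the $m$-deformation type of $\Delta(D)$.

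For (2), it is enough to realize both sides of an elementary simplicial collapse. Let $Q$ be a simplicial complex of dimension at most $m$, and let $P$ be obtained by removing a simplex $w*\tau$ and its free face $\tau$, where $w$ is a vertex. With a new vertex $h$, form
\[
L=P\cup(h*w*\partial\tau),
\]
which also has dimension at most $m$. General hyperplanes in $\P^n$, indexed by the vertices of $L$, have as dual complex the $m$-skeleton of a simplex. Blowing up the stratum of a maximal simplex of positive dimension, and taking the strict transform of the divisor, deletes that simplex. Repeating this gives a smooth projective variety $Y$ with a simple normal crossing divisor $\sum D_i$ whose dual complex is $L$.

Let $X$ be the complement in $Y$ of all the $D_i$ other than $D_h$. Then $P$ is a boundary complex of $X$. Blowing up $D_h\cap D_w$ gives another compactification of $X$, with boundary complex $P\cup(e*w*\partial\tau)$, where $e$ corresponds to the exceptional divisor. This is the star subdivision of $Q$ at $\tau$.
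\end{proof}

\begin{example}\label{core}
In a simplicial complex of dimension at most $m$, consider the largest collection of $m$-simplices in which every $(m-1)$-face of a member lies in at least two members. Its support is unchanged by subdivisions and by elementary collapses. By Theorem~\ref{main}, the PL homeomorphism type of this part of a boundary complex is an invariant of $X$.

For the dunce hat, with $m=2$, this part is the whole complex, and the same holds for its iterated suspensions with $m>2$. These complexes all have the simple homotopy type of a point. But no variety of dimension $m+1$ has both a point and the $m$-dimensional one among its boundary complexes.
\end{example}

\begin{example}\label{AC}
The stable Andrews--Curtis conjecture asserts that every finite contractible $2$-complex has the $3$-deformation type of a point \cite{HM}. By Theorem~\ref{sharp}, it holds if and only if every such complex is a spine of a boundary complex of $\mathbb A^4$.
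\end{example}

\begin{remark}
We do not know whether the collapse in Theorem~\ref{morphism} exists for $n\geq5$ in positive or mixed characteristic. Nor do we know whether any two polyhedra of the same $(n-1)$-deformation type are themselves boundary complexes of a single $n$-dimensional variety, rather than spines of such. The filtered complexes of \cite{Pa} are not treated here. The restriction on the base ring in Theorem~\ref{general} enters only through de Jong's Theorem.
\end{remark}

\end{document}
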